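# Exact Spreading Laws and Their Arithmetic Breakdown in the Non-Hermitian Aubry-André Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wave packets in the Aubry-André chain with complex coupling $V$ have been predicted to spread as $t^{1/2}$ for $|V|<2$ and as $t^{1/3}$ for $|V|>2$, with exponents fixed by the imaginary density of states (iDOS). We determine the exponents rigorously for every nonreal $V$ with $|V|\ne2$ and every Diophantine frequency. A reflection inequality for the Lyapunov exponent forces the fastest-growing energies to be nondegenerate band edges. The delocalized phase is therefore always diffusive. In the localized phase the iDOS does not determine the transport: the lower and upper exponents are $1/(2+\tau)$ and $\tau/(2+\tau)$, where $\tau+1$ is the irrationality exponent of the frequency. For the golden mean both equal $1/3$. At strong coupling we obtain the asymptotic displacement distribution in closed form, and it oscillates in $\ln t$ without damping.

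---

Gain and loss allow a wave packet to travel through a lattice whose eigenstates are all localized. A distant state with a slightly larger growth rate eventually outweighs a nearby one, and the normalized packet jumps [1]. For random lattices, Li, Chen and Wang related this motion to the tail of the iDOS [2]. A similar competition between gain and distance governs the parabolic Anderson model [3].

Xing, Chen and Hu carried the idea over to the golden-mean Aubry-André chain [4]. They found numerically the spreading exponents $\delta=1/2$ (delocalized) and $\delta=1/3$ (localized). Treating growth rates as independent random variables, they argued that an iDOS tail with exponent $\beta$ gives $\delta=\beta+1$ and $\delta=(\beta+1)/(\beta+2)$ in the two phases of a chain, for correlated as well as uncorrelated disorder. Their value $\beta=-1/2$ rests on fits and second-order perturbation theory. Later work has addressed nonreciprocal chains [5] and the spectra of periodic versions of the model [6]. To our knowledge, neither the two exponents nor the value of $\beta$ has been proved.

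Here we prove all three, without perturbation theory in $V$ and for all nonreal couplings off the critical circle. We then obtain two results that the iDOS picture misses. At fixed $\beta=-1/2$, the localized exponents vary continuously with the arithmetic type of the frequency. Even for the golden mean, the spreading need not be a pure power law.

***Model and band tail.—*** On $\ell^2(\mathbb Z)$ consider

$$(H\psi)_n=\psi_{n+1}+\psi_{n-1}+V\cos(\omega n+\phi)\,\psi_n,\qquad \omega=2\pi\alpha. \tag{1}$$

Let $q_n$ be the continued-fraction denominators of the irrational $\alpha$. Throughout we assume

$$V\notin\mathbb R,\qquad |V|\neq2,\qquad \tau:=\limsup_{n\to\infty}\frac{\ln q_{n+1}}{\ln q_n}<\infty .$$

Almost every $\alpha$, and the golden mean in particular, has $\tau=1$. Each value $\tau>1$ occurs on a dense set.

To treat both phases together, put $(a,b)=(1,V/2)$ if $|V|<2$ and $(a,b)=(V/2,1)$ if $|V|>2$. Set $L=\ln|a/b|>0$. Let $\gamma(E)$ be the Lyapunov exponent (LE) of

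$$T_E(\theta)=\begin{pmatrix}(E-2b\cos\theta)/a&-1\\1&0\end{pmatrix} \tag{2}$$

over the rotation $\theta\mapsto\theta+\omega$. This is the transfer matrix of (1) for $|V|<2$, and of its Aubry dual for $|V|>2$.

The spectrum is $\Sigma=\{\gamma=0\}$ and the density of states is $\rho=\nabla^2\gamma/2\pi$. The iDOS is the distribution of $\operatorname{Im}E$ under $\rho$. Let $\lambda=\max_\Sigma\operatorname{Im}E$. We call the points of $\Sigma$ with $\operatorname{Im}E=\lambda$ *tips*.

**Theorem 1.** *There are finitely many tips $E_1,\dots,E_J$. At each tip, $T_{E_j}$ is analytically conjugate to $e^{i\phi_j}\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ with $2\phi_j\in\omega\mathbb Z+2\pi\mathbb Z$. There are constants $D_j$ with $\operatorname{Re}D_j>0$ such that*

$$\gamma(E_j+\varepsilon)=\operatorname{Re}\sqrt{-i\varepsilon/D_j}+O(|\varepsilon|^{3/2}), \tag{3}$$

$$\rho\{\operatorname{Im}E>\lambda-y\}\sim\frac{\sqrt y}{\pi}\sum_{j}(\operatorname{Re}D_j)^{-1/2}\qquad(y\downarrow0). \tag{4}$$

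Thus $\beta=-1/2$ always holds, in integrated form.

***Dynamical spreading.—*** Let $\psi(t)=e^{-iHt}\psi(0)$ and

$$X(t)^2=\frac{\sum_n n^2|\psi_n(t)|^2}{\sum_n|\psi_n(t)|^2}.$$

**Theorem 2.** *Let $|V|<2$ and $\psi(0)=|0\rangle$. Then $c\sqrt t\le X(t)\le C\sqrt t$ for large $t$, uniformly in $\phi$. If $J=1$, then $X(t)^2/t\to|D_1|^2/\operatorname{Re}D_1$ for all but finitely many $\phi$.*

In the localized phase $X(t)$ fluctuates strongly with $\phi$, which we take to be uniformly distributed. We use two ensembles:

- **(A)** $\psi(0)=|0\rangle$, and $\bar X(t)$ is the median of $X(t)$.
- **(B)** $\psi(0)=|0\rangle+e^{i\vartheta}|1\rangle$ with $\vartheta$ independent and uniform, and $\bar X(t)$ is the mean of $X(t)$.

**Theorem 3.** *Let $|V|>2$. In both ensembles,*

$$\liminf_{t\to\infty}\frac{\ln\bar X(t)}{\ln t}=\frac1{2+\tau},\qquad \limsup_{t\to\infty}\frac{\ln\bar X(t)}{\ln t}=\frac{\tau}{2+\tau}. \tag{5}$$

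The prediction $\delta=1/3$ is therefore correct exactly when $\tau=1$, although the tail law (4) holds for every $\tau$. For $\tau=3$ the two exponents are $1/5$ and $3/5$, so the localized phase is superdiffusive along a sequence of times.

The mechanism is as follows. Let $s_x=\phi+\omega x-\phi_j$ modulo $2\pi$. The state near site $x$ enters $e^{-\lambda t}\psi(t)$ with amplitude roughly $e^{-I}$, where

$$I=L|x|+(\operatorname{Re}D_j)\,t\,s_x^2 . \tag{6}$$

The numbers $s_x$ are far from independent. A step of $q_n$ sites changes $s_x$ only by about $1/q_{n+1}$. The packet therefore stalls at distance $q_n$ until $t\approx q_n^2q_{n+1}$, and then moves out to distance $q_{n+1}$.

***Exact scaling function.—*** For the golden mean, the minimization of (6) can be solved. Put $g=(1+\sqrt5)/2$ and define $\mathcal M$ by $\mathcal M(g^3y)=g\,\mathcal M(y)$ and

$$60\,\mathcal M(y)=\begin{cases}y^2+9-\dfrac{2}{g^3y},&1\le y\le g,\\[2mm] \dfrac{y^2}{g^6}+3+6\sqrt5-\dfrac{2g^3}{y},&g\le y\le g^3.\end{cases} \tag{7}$$

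**Theorem 4.** *Let $\alpha=1/g$ and $|V|>2$.*

*(i) In both ensembles, $ct^{1/3}\le\bar X(t)\le Ct^{1/3}$ for large $t$.*

*(ii) Suppose $J=1$, and put $\tilde t=4\sqrt5\,\pi^2(\operatorname{Re}D_1)\,t/L$. Fix $y\in[1,g^3]$ and let $\tilde t=g^{3k}y$ with $k\to\infty$. In both ensembles, $\sqrt5\,g^{-k}X(t)$ converges in distribution to the compactly supported, piecewise linear density (S13). In ensemble (B),*

$$\bar X(t)=(1+o(1))\,\mathcal M(\tilde t). \tag{8}$$

*(iii) For fixed $\arg V\in(0,\pi)$ and large $|V|$, one has $J=1$ and $D_1=-\tfrac i2V\,[1+O(1/|V|)]$.*

The case $\operatorname{Im}V<0$ follows from $\phi\to\phi+\pi$. The logarithmic slope of $\mathcal M$ is about $0.26$ at $y=1$ and $0.49$ at $y=g$. Hence $\bar X/t^{1/3}$ in (8) has no limit. It oscillates with period $3\ln g$ in $\ln t$. Log-periodic oscillations of a different kind have been reported for quasiperiodic band-edge transport [7].

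***Analysis of the Lyapunov exponent.—*** The main difficulty is to locate the tips when no small parameter is available. A tip in the interior of a band would also give $\beta=-1/2$, but its nonzero group velocity would produce ballistic motion. The following inequality excludes this.

The Thouless formula reads $\gamma(E)=\int\ln|E-w|\,d\rho(w)-\ln|a|$. Section I shows that $\int w\,d\rho=0$ and $\lambda>0$. For a tip $E_*$, a point $w\in\Sigma$ and $0<y<1$,

$$|E_*+iy-w|^2-|E_*-iy-w|^2=4y(\lambda-\operatorname{Im}w)\ge0 .$$

Use $\ln(A/B)\ge(A-B)/A$ and integrate over $w$. Since $\Sigma$ is bounded,

$$\gamma(E_*+iy)-\gamma(E_*-iy)\ge c\,\lambda\,y . \tag{9}$$

Two independent Bloch waves at $E_*$ would instead give $\gamma(E_*+\varepsilon)=|\operatorname{Re}(p\varepsilon)|+o(\varepsilon)$ for some $p$. This is even in $\varepsilon$ to first order and contradicts (9). Section II makes the argument quantitative at every scale of the continued fraction. It was suggested by the periodic case, where spectra are polynomial preimages of an interval and are related to sets of minimal capacity [8].

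***Conclusion and discussion.—*** The square-root tail and the diffusion in the delocalized phase hold for all nonreal noncritical couplings and all Diophantine frequencies. Localized transport also depends on where the fast-growing states sit, which the iDOS does not record.

Three points remain open. Our method needs $L>0$ and says nothing about $|V|=2$. Uniqueness of the tip, which is needed only for the explicit prefactors and the limit law, is proved only for large $|V|$. For a single-site excitation in the localized phase we control the distribution of $X$, but not the contribution of rare phases to its mean.

---

## Supplemental Material

Section I collects facts about the LE. Sections II–V prove Theorems 1–4 in turn.

Positive constants $c,C$ may change from line to line. We write $\|x\|_{\mathbb Z}$ for the distance to the integers, $p_n/q_n$ for the convergents of $\alpha$, and $\Delta_n=|q_n\alpha-p_n|$. We use three standard facts:

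- $1/(2q_{n+1})<\Delta_n<1/q_{n+1}$.
- $\|k\alpha\|_{\mathbb Z}\ge\Delta_n$ for $0<|k|<q_{n+1}$. Hence $\|k\alpha\|_{\mathbb Z}\ge c|k|^{-\tau'}$ for every $\tau'>\tau$.
- Every angle lies within $2\pi/q_n$ of some $k\omega$ with $0\le k<q_n$.

### (I) Lyapunov exponent and spectrum

Write $H=a(U+U^{-1})+b(W+W^{-1})$, with unitaries obeying $UW=e^{i\omega}WU$. Let $(\mathsf S\psi)_n=\psi_{n+1}$ and $(\mathsf Z\psi)_n=e^{i(\omega n+\phi)}\psi_n$. Then $(U,W)=(\mathsf S,\mathsf Z)$ for $|V|<2$ and $(U,W)=(\mathsf Z,\mathsf S^{-1})$ for $|V|>2$. The irrational rotation algebra is simple [9]. So, for given $a,b$, the spectrum and the resolvent norms are the same for both choices and all $\phi$.

Let $\hat T_E$ and $\hat\gamma$ be (2) and its LE with $a$ and $b$ exchanged. We use the following results on analytic $SL(2,\mathbb C)$ cocycles over an irrational rotation.

1. The LE on the line $\operatorname{Im}\theta=y$ is convex and piecewise affine in $y$, with integer slopes. If it is positive at $y=0$, the cocycle is uniformly hyperbolic (UH) exactly when the LE is affine near $y=0$ [10].
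2. The LE is continuous and subharmonic in $E$, and harmonic where the cocycle is UH [10,11].
3. UH fails exactly when some phase admits a nonzero bounded solution [12].
4. Products of $n$ matrices have norm at most $e^{n\,\mathrm{LE}+o(n)}$, uniformly in $\theta$ [13].

Our two LEs are even in $y$ because the cosine is even. For large $|y|$ they equal $|y|-L$ and $|y|+L$. By fact 1 they are therefore $\max\{\gamma,|y|-L\}$ and $\max\{\hat\gamma,|y|+L\}$.

UH gives a bounded resolvent, while a bounded solution gives approximate eigenvectors. Hence

$$\Sigma=\{\gamma=0\}=\{\hat\gamma=L\}.$$

The maximum principle off $\Sigma$ gives $\hat\gamma=\gamma+L$. The Riesz representation gives the Thouless formula, with $\rho$ a probability measure on $\Sigma$ (see also [14]).

For large $E$, the ratios $r_n=\psi_{n+1}/\psi_n$ obey $r_n=E-V\cos(\omega n+\phi)-1/r_{n-1}$. The mean of $\ln r_n$ is then $\ln E-(1+V^2/4)E^{-2}+O(E^{-3})$. Comparison with the Thouless formula gives

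$$\int w\,d\rho=0,\qquad\int w^2\,d\rho=2+V^2/2 .$$

In particular $\lambda\ge0$. Suppose $\lambda=0$, so that $\rho$ lives on the real line. The semicircle law $\mu_{\rm sc}$ on $[-2,2]$ satisfies $\int\ln|x-w|\,d\mu_{\rm sc}(x)\le w^2/4-1/2$ for real $w$. The potential of $\rho$ is the LE of (1) and is nonnegative. Thus

$$0\le\iint\ln|x-w|\,d\mu_{\rm sc}(x)\,d\rho(w)\le V^2/8 .$$

This forces $V$ to be real. Hence $\lambda>0$, which completes the proof of (9).

**Lemma 1.** *Suppose $T_E$ is conjugate, up to a constant phase, to $\operatorname{diag}(e^\kappa,e^{-\kappa})+O(\eta)$, with $\kappa$ constant and bounded and $\eta$ small. Then $\gamma(E)=|\operatorname{Re}\kappa|+O(\eta)$.*

*Proof.* The norm gives the upper bound. If $|\operatorname{Re}\kappa|\le C\eta$, the lower bound follows from $\gamma\ge0$. Otherwise take $\operatorname{Re}\kappa>C\eta$. The cone $|v_2|\le|v_1|$ is then invariant, and in it $|v_1|$ grows by at least $e^{\operatorname{Re}\kappa}-O(\eta)$ per step. ∎

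### (II) Structure of the band tail: proof of Theorem 1

We combine (9) with tools from the self-adjoint theory: Lagrange interpolation [15], quantitative duality [16] and averaging at a band edge [17].

Fix a tip $E_*$. By fact 3, after a shift of the origin, there are a real $\phi_*$ and a bounded sequence $u$ with $u_0=1$ and

$$b(u_{n+1}+u_{n-1})+2a\cos(\phi_*+n\omega)\,u_n=E_*u_n . \tag{S1}$$

**Step 1: good boxes.** For odd $N$, consider the tridiagonal matrix with diagonal entries $[E_*-2a\cos(\theta+n\omega)]/b$, $|n|<N/2$, and off-diagonal entries $-1$. Its determinant $P_N(\theta)$ is an even trigonometric polynomial of degree $N$. The top coefficient has modulus $e^{LN}$, so $\max|P_N|\ge e^{LN}$.

**Lemma 2.** *Fix $C_0$. Let $\mathcal I\subset[-C_0N,C_0N]$ be a union of at most three integer intervals, with at least $2N+1$ elements. Then $|P_N(\phi_*+x\omega)|\ge e^{LN-o(N)}$ for some $x\in\mathcal I$.*

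*Proof.* Interpolate $e^{iN\theta}P_N$, a polynomial of degree $2N$ in $e^{i\theta}$, at the first $2N+1$ nodes. The numerators of the Lagrange polynomials are at most $e^{o(N)}$, by equidistribution and $\int\ln|1-e^{i\theta}|\,d\theta=0$. Each denominator is a product of boundedly many factors $\Pi_n^{\pm1}$, where $\Pi_n=\prod_{k=1}^n|1-e^{ik\omega}|$ and $n\le2C_0N$. Hardy and Littlewood proved $\liminf\Pi_n^{1/n}=\liminf|1-e^{in\omega}|^{1/n}$ [18], and this equals $1$ here. So $\Pi_n=e^{o(n)}$, and all Lagrange polynomials are at most $e^{o(N)}$. ∎

Call such an $x$ *good*, and put $x_\pm=x\pm(N+1)/2$. Subdeterminants are entries of products of $\hat T_{E_*}$. Cramer's rule and fact 4 therefore give

$$|u_n|\le e^{o(N)}\sum_\pm e^{-L|n-x_\pm|}\,|u_{x_\pm}|\qquad(x_-<n<x_+). \tag{S2}$$

**Step 2: the phase is resonant.** Put $\zeta=\phi_*/\pi$. We claim that for every large $n$ there is an integer $k_n$ with

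$$|k_n|\le q_n/3,\qquad\|\zeta-k_n\alpha\|_{\mathbb Z}\le\Delta_n/3 . \tag{S3}$$

Suppose this fails for some large $n$. Let $N$ be the largest odd integer below $q_n/200$, and put $\varrho=e^{-LN/3}$. By Lemma 2 there are good points in $[N,3N]$ and in $[-3N,-N]$. Truncate $u$ at these points, and let $f(\theta)=\sum u_ke^{ik\theta}$ be the truncated series. Define

$$F(\theta)=\begin{pmatrix}f(\theta)\\e^{-i\phi_*}f(\theta-\omega)\end{pmatrix},\qquad \tilde F(\theta)=\begin{pmatrix}f(-\theta)\\e^{i\phi_*}f(\omega-\theta)\end{pmatrix}.$$

A subscript $+$ on a function denotes evaluation at $\theta+\omega$. By (S1) and (S2),

$$T_{E_*}F=e^{i\phi_*}F_++O(\varrho),\qquad T_{E_*}\tilde F=e^{-i\phi_*}\tilde F_++O(\varrho). \tag{S4}$$

Both vectors have degree at most $3N$ and the same maximal norm $m_0$, with $1\le m_0\le CN$. Put $B=(F,\tilde F)$. Then $\det B_+-\det B=O(N\varrho)$. The Diophantine bound gives $\det B=w_0+O(N^C\varrho)$ for a constant $w_0$.

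*Case 1: $|w_0|\ge\varrho^{1/10}$.* We have $T_{E_*+\varepsilon}=T_{E_*}(1+\varepsilon\mathfrak n)$ with $\mathfrak n$ constant and nilpotent. Let $\Lambda_0=\operatorname{diag}(e^{i\phi_*},e^{-i\phi_*})$. For $|\varepsilon|=\varrho^{1/2}$,

$$B_+^{-1}T_{E_*+\varepsilon}B=\Lambda_0(1+\varepsilon Q)+O(N^C\varrho^{9/10}),\qquad Q=\operatorname{adj}(B)\,\mathfrak n\,B/w_0 .$$

The matrix $Q$ is traceless, has degree at most $6N$, and is $O(N^C\varrho^{-1/10})$. Let $\bar Q=\operatorname{diag}(p,-p)$ be the mean of its diagonal part.

Solve $Y_+\Lambda_0-\Lambda_0Y=\Lambda_0(Q-\bar Q)$ by Fourier series. The divisors have moduli $|e^{ik\omega}-1|$ with $k\neq0$ and $|e^{ik\omega}-e^{\pm2i\phi_*}|$, where $|k|\le6N$. Since (S3) fails, all exceed $N^{-C}$. Thus $Y=O(N^C\varrho^{-1/10})$.

Conjugating by $1+\varepsilon Y$ leaves $\Lambda_0(1+\varepsilon\bar Q)+O(N^C\varrho^{4/5})$. Lemma 1 gives

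$$\gamma(E_*+\varepsilon)=|\operatorname{Re}(p\varepsilon)|+O(N^C\varrho^{4/5}).$$

At $\varepsilon=\pm i\varrho^{1/2}$ this contradicts (9).

*Case 2: $|w_0|<\varrho^{1/10}$.* Choose $\theta_1$ with $\|F(\theta_1)\|=m_0$. Orthogonal projection gives $\tilde F(\theta_1)=rF(\theta_1)+O(\varrho^{1/10})$ with $|r|\le1$. Since $\gamma(E_*)=0$, fact 4 lets us iterate (S4):

$$\tilde F(\theta_1+k\omega)=re^{2ik\phi_*}F(\theta_1+k\omega)+O(\varrho^{1/20}),\qquad0\le k\le q_n .$$

By Bernstein's inequality, $F$ and $\tilde F$ have Lipschitz constant $3Nm_0$. So $\|\tilde F\|\ge0.9\,m_0$ somewhere on this orbit, whence $|r|\ge1/2$. Comparing $k=0$ with $k\in\{q_{n-1},q_n\}$ now gives

$$\|k\zeta\|_{\mathbb Z}\le20N\|k\alpha\|_{\mathbb Z}\le q_n\|k\alpha\|_{\mathbb Z}/10 .$$

Let $e_l$ be $q_l\zeta$ minus its nearest integer. Then $|e_n|\le q_n\Delta_n/10$ and $|e_{n-1}|\le1/10$. Put $\varsigma=q_np_{n-1}-q_{n-1}p_n=\pm1$. The number $k_n=\varsigma(q_{n-1}e_n-q_ne_{n-1})$ is an integer with $|k_n|\le q_n/5$, and

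$$\zeta-k_n\alpha\equiv\varsigma\big[(p_{n-1}-q_{n-1}\alpha)e_n-(p_n-q_n\alpha)e_{n-1}\big]\pmod 1 .$$

The right side has modulus at most $\Delta_n/5$. So (S3) holds after all, again a contradiction. (A related arithmetic criterion appears in [19].)

This proves (S3). It implies $|k_{n+1}-k_n|<q_{n+1}$ and $\|(k_{n+1}-k_n)\alpha\|_{\mathbb Z}<\Delta_n$. Hence $k_n$ is eventually a constant $k_*$, and $2\phi_*\equiv k_*\omega\pmod{2\pi}$.

**Step 3: exponential decay.** Fix a small $\eta>0$. Let $n$ be large, let $N\approx\eta n$ be odd, and let $n'\in[2N,2n]$. Apply Lemma 2 to the disjoint intervals

$$\mathcal I_0=\{|x|\le0.4N\},\qquad\mathcal I_1=n'+\mathcal I_0,\qquad\mathcal I_2=-k_*-\mathcal I_1 .$$

No point of $\mathcal I_0$ is good, since (S2) would contradict $u_0=1$. By evenness, $P_N$ takes the same values on $\mathcal I_2$ as on $\mathcal I_1$. So $\mathcal I_1$ contains a good point, and (S2) holds at $n'$ with $0.1N\le|n'-x_\pm|\le N$.

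Iterate (S2) from $n$, stopping on leaving $[2N,2n]$ or after $\lceil10n/N\rceil$ steps. Every resulting path has length at least $n-2N$, and the number of steps is bounded. Negative $n$ is treated alike. Letting $\eta\to0$ gives $|u_n|\le e^{-L|n|+o(|n|)}$.

**Step 4: normal form.** From now on $f$ and $F$ are built from the untruncated $u$. They are analytic for $|\operatorname{Im}\theta|<L$, and $T_{E_*}F=e^{i\phi_*}F_+$. The vector $F$ has no zero, since a zero would propagate to a dense subset of a line.

Complete $F$ to an analytic matrix of determinant one, using the Bézout identity on an annulus. Multiply the second column by $e^{-ik_*\theta}$. This conjugates $T_{E_*}$ to $e^{i\phi_*}\left(\begin{smallmatrix}1&c_*(\theta)\\0&1\end{smallmatrix}\right)$. A triangular conjugation, found by Fourier series, replaces $c_*(\theta)$ by its mean $c_*$. Call the resulting unipotent matrix $A_0$.

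On the $k$th Fourier mode, $k\ne0$, the map $Y\mapsto Y_+A_0-A_0Y$ has an inverse of norm $O(|e^{ik\omega}-1|^{-3})$. Successive conjugations by $1+\varepsilon^lY_l(\theta)$ therefore remove the $\theta$ dependence order by order. For any $m\ge3$ we obtain

$$B_+^{-1}\,T_{E_*+\varepsilon}\,B=e^{i\phi_*}\big[A(\varepsilon)+\varepsilon^mR(\theta,\varepsilon)\big],\qquad A(0)=A_0 . \tag{S5}$$

Here $B^{\pm1}$, $A$ and $R$ are bounded and holomorphic for small $\varepsilon$ and for $\theta$ in any prescribed closed substrip of $|\operatorname{Im}\theta|<L$. The logarithm of the determinant of the bracket has the form $h-h_+$ and so has mean zero. Thus $\det A=1+O(\varepsilon^m)$, and we normalize $\det A=1$.

Write $\operatorname{tr}A=2\cosh\kappa$, so that $\kappa^2=d_1\varepsilon+d_2\varepsilon^2+O(\varepsilon^3)$. Triangularize $A$ by a unitary, and rescale one basis vector so that the off-diagonal entry is $O(|\varepsilon|^{m/2})$. Lemma 1 gives

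$$\gamma(E_*+\varepsilon)=|\operatorname{Re}\kappa|+O(|\varepsilon|^{m/2}). \tag{S6}$$

**Step 5: nondegeneracy.** If $d_1=0$, then $\kappa=\pm\sqrt{d_2}\,\varepsilon+O(|\varepsilon|^{3/2})$, which contradicts (9). So $d_1\ne0$. This implies $c_*\neq0$, because $A_0=1$ and $\det A=1$ would give $d_1=0$. We rescale to $c_*=1$.

Now $\gamma(E_*\pm iy)=\sqrt{y(|d_1|\mp\operatorname{Im}d_1)/2}+O(y^{3/2})$. Hence (9) forces $\operatorname{Im}d_1<0$. With $D=-i/d_1$ this gives (3) and $\operatorname{Re}D>0$.

By (3), the spectrum near $E_*$ lies in an arbitrarily thin cone around the ray $E_*-iD\,\mathbb R_+$, which points strictly downward. Tips are therefore isolated, and finite in number.

Finally, $y^{-1/2}\gamma(E_*+y\varepsilon)$ converges locally uniformly to $\operatorname{Re}\sqrt{-i\varepsilon/D}$, so the associated measures converge weakly. The limit measure is the image of $dp/2\pi$ under $p\mapsto-iDp^2$, $p\in\mathbb R$. Its mass in $\operatorname{Im}\varepsilon>-1$ is $(\operatorname{Re}D)^{-1/2}/\pi$. Together with the cone confinement, this proves (4). ∎

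### (III) Propagator in the delocalized phase: proof of Theorem 2

The first two ingredients apply to both phases.

**Resolvent.** Regard functions of $\theta$ as functions of $W=e^{i\theta}$. Elimination gives $(H-E)^{-1}=a^{-1}[(U-T_E)^{-1}]_{11}$. Since $UB=B_+U$, equation (S5) yields, for $E=E_j+\varepsilon$,

$$(H-E)^{-1}=\frac{e^{-i\phi_j}}a\big[BM^{-1}B_+^{-1}\big]_{11},\qquad M=e^{-i\phi_j}U-A-\varepsilon^mR . \tag{S7}$$

**Contour.** We use $\psi(t)=(2\pi i)^{-1}\oint e^{-iEt}(E-H)^{-1}\psi(0)\,dE$. Choose $\upsilon>0$ so small that the sector $-\upsilon\le\arg\varepsilon\le\pi+\upsilon$ avoids all the rays $-iD_j\mathbb R_+$. For small $\varepsilon$ in this sector we may take $\operatorname{Re}\kappa\ge c|\varepsilon|^{1/2}$.

Let the top of the contour follow a fixed horizontal line slightly below $\operatorname{Im}E=\lambda$. It detours over each tip along the two boundary rays of the sector and the arc $|\varepsilon|=1/t$. By the Combes-Thomas estimate, the pieces outside the detours contribute $O(e^{(\lambda-c)t-c|n|})$ to $\psi_n(t)$.

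**Asymptotics.** Let $|V|<2$, so that $U=\mathsf S$. Let $\Pi_{s}$ and $\Pi_u$ be the spectral projections of $A$ for $e^{-\kappa}$ and $e^{\kappa}$. The kernel $(\mathsf S-A)^{-1}(n,0)$ equals $A^{n-1}\Pi_s$ for $n>0$ and $-A^{n-1}\Pi_u$ for $n\le0$. With $\mathcal N=A_0-1$, this is

$$-\frac{e^{-\kappa|n-1|}}{2\kappa}\big[\mathcal N\mp\kappa+O(\varepsilon)\big],$$

with the upper sign for $n>0$.

The operator $(\mathsf S-A)^{-1}$ has norm $O(1/|\varepsilon|)$, also with the weight $e^{c|\kappa||n|}$. By a Neumann series, the term $\varepsilon^mR$ changes the kernel by $O(|\varepsilon|^{m-2}e^{-c|\kappa||n|})$.

Let $(v_1,v_2)^T$ be the first column of $B(\phi+\omega,0)^{-1}$. Then $|v_1|+|v_2|\ge c$, and $v_2=0$ only at the finitely many real zeros of $f_j(\phi)$. With $\Phi_j(n)=e^{i\phi_j(n-1)}f_j(\phi+n\omega)$ and $\kappa_0=\sqrt{-i\varepsilon/D_j}$, equation (S7) becomes

$$(E-H)^{-1}(n,0)=\Phi_j(n)\,\frac{e^{-\kappa_0|n|}}{2\kappa_0}(v_2\mp\kappa_0v_1)+O\big((|v_2|+|\kappa_0|)\,e^{-c|\kappa_0||n|}\big).$$

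The main term is the Laplace transform of a combination of a heat kernel and its spatial derivative. Put $\xi=n/\sqrt t$ and $h_j(\xi)=e^{-\xi^2/4D_j}$. Integration along the contour gives

$$\psi_n(t)=t^{-1/2}\sum_je^{-iE_jt}\,\Phi_j(n)\big[b_jh_j(\xi)+t^{-1/2}b_j'h_j'(\xi)\big]+O\big(e^{\lambda t}t^{-1}Z^{1/2}e^{-c|\xi|}\big). \tag{S8}$$

Here $(b_j,b_j')$ is a fixed nonzero multiple of $(v_2,v_1)$ for tip $j$, and $Z=\sum_j(|b_j|^2+|b_j'|^2/t)$.

The $\Phi_j$ are almost periodic solutions at distinct energies, hence linearly independent. Their mean Gram matrix is positive definite, uniformly in $\phi$ by compactness. In sums against smooth functions of $\xi$, each product $\overline{\Phi_j}\Phi_l$ may be replaced by its mean, with error $o(1)$ uniformly in $\phi$.

Since $h_j$ is even and $h_j'$ is odd, both $\sum_n|\psi_n|^2$ and $\sum_n\xi^2|\psi_n|^2$ are comparable to $e^{2\lambda t}t^{-1/2}Z$. This gives the two-sided bound. If $J=1$ and $b_1\ne0$, the limiting density of $\xi$ is proportional to $|h_1|^2$, whose variance is $|D_1|^2/\operatorname{Re}D_1$. ∎

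### (IV) Propagator in the localized phase: proof of Theorem 3

Let $|V|>2$. Now $e^{-i\phi_j}U$ is diagonal with entries $e^{is_x}$, where $s_x=\phi+\omega x-\phi_j\in(-\pi,\pi]$. We mostly suppress the tip index $j$.

Fix $\tau'>\tau$ and $0<\eta\le L/10$, and set

$$\ell=L-\eta,\qquad\nu=\frac1{2+\tau'},\qquad\sigma=t^{-2\tau'-5},\qquad\Lambda=\{x:|x|\le t^2\}.$$

Choose $m$ so that $|\varepsilon|^m\le\sigma^3$ for $|\varepsilon|\le3t^{-\nu}$ and large $t$. The convolutions $B^{\pm1}$ and $R$ are bounded in the algebra norm $\|K\|_\ell=\sum_ke^{\ell|k|}\sup_n\|K(n+k,n)\|$.

The block $e^{is}-A(\varepsilon)$ has determinant $e^{is}(2\cos s-\operatorname{tr}A)$. For small $s$ this has a simple zero at $\varepsilon(s)=-iDs^2+O(s^4)$. Put $\Gamma(s)=-\operatorname{Im}\varepsilon(s)$.

Discard the phases for which some $s_x+s_{x'}$, with $x,x'\in\Lambda$, lies within $t^{-4}$ of $2\pi\mathbb Z$. This condition depends only on $x+x'$, so the discarded set has measure $O(t^{-2})$. For the remaining phases, distinct sites of $\Lambda$ satisfy $|\cos s_x-\cos s_{x'}|\ge ct^{-2\tau'-4}\gg\sigma$.

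Choose $r\in[t^{-\nu},2t^{-\nu}]$ so that the circle $|\varepsilon|=r$ stays at distance $t^{-4}$ from all $\varepsilon(s_x)$, $x\in\Lambda$. Call $(j,x)$ a *well* if $x\in\Lambda$ and $|\varepsilon(s_x)|<r$. Define

$$I^\pm=(L\pm\eta)|x|+t\,\Gamma(s_x),\qquad I_0=\min_{\text{wells with }|x|\le t}I^+ .$$

**Lemma 3.** *With probability $1-o(1)$ in ensemble (A), and $1-O(t^{-2})$ in ensemble (B),*

$$e^{-\lambda t}|\psi_n(t)|\le C\sum_{\rm wells}e^{-I^--\ell|n-x|}+e^{-ct^{1-\nu}-c|n|}, \tag{S9}$$

$$e^{-\lambda t}\|\psi(t)\|\ge t^{-C}e^{-I_0}. \tag{S10}$$

*Proof of (S9).* On the detours, a Neumann series gives $\|M^{-1}\|_\ell\le C/|\varepsilon|$. The same holds for the restriction $M_\Lambda$ of $M$ to $\Lambda$. The parts of the contour with $|\varepsilon|\ge r$ give the last term of (S9).

On the remaining parts, replace $M^{-1}$ by $M_\Lambda^{-1}$. The difference $M^{-1}(1-MM_\Lambda^{-1})$ passes through a site outside $\Lambda$, so it contributes $O(e^{-ct^2-c|n|})$. Close the contour along the lower arc of $|\varepsilon|=r$, which again costs only the last term of (S9).

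Outside the disjoint discs $|\varepsilon-\varepsilon(s_x)|<\sigma$ we have $\|M_\Lambda^{-1}\|_\ell\le C/\sigma$. The contour therefore shrinks to the boundaries of the discs belonging to wells.

In the disc of $x$, put $\Lambda'=\Lambda\setminus\{x\}$. There $M_{\Lambda'}^{-1}$ is holomorphic and $O(1/\sigma)$. The Schur complement formula reads

$$M_\Lambda^{-1}=M_{\Lambda'}^{-1}+\begin{pmatrix}1\\-M_{\Lambda'}^{-1}M_{\Lambda'x}\end{pmatrix}K_x^{-1}\begin{pmatrix}1&-M_{x\Lambda'}M_{\Lambda'}^{-1}\end{pmatrix}, \tag{S11}$$

with $K_x=e^{is_x}-A(\varepsilon)+O(\sigma^3)$. The column and the row decay at rate $\ell$ away from $x$, with bounded prefactors. On the boundary of the disc, $K_x^{-1}=O(1/\sigma)$. Since $t\sigma\ll1$, the integral over this boundary is $O(e^{\lambda t-I^--\ell|n-x|})$. ∎

*Proof of (S10).* Take a well attaining $I_0$. By Rouché's theorem, $K_x$ is singular at some $\varepsilon_x$ in its disc. Put $E=E_j+\varepsilon_x$.

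Multiply a unit left null vector of $K_x$ by the row in (S11), and then by $B_+^{-1}$. The result $(\chi,\chi')$ annihilates $U-T_E$ from the left, up to $O(e^{-ct^2})$. To this accuracy $\chi'=-\chi U^{-1}$. Since $H^T=H$,

$$\|(H-E)\chi\|\le e^{-ct^2},\qquad\|\chi\|\ge c,\qquad|\chi_n|\le Ce^{-\ell|n-x|}.$$

Duhamel's formula gives $\chi^T\psi(t)=e^{-iEt}\chi^T\psi(0)+O(e^{-ct^2})$. It therefore suffices to prove $|\chi^T\psi(0)|\ge t^{-C}e^{-(L+\eta)|x|}$.

By fact 4, submultiplicativity and continuity, products of $n$ matrices $\hat T_E$ have norm at most $Ce^{(L+\eta)n}$ for $E$ near $E_j$. The vector $\chi$ has an entry of order one within bounded distance of $x$. Hence, for either sign,

$$\max(|\chi_0|,|\chi_{\pm1}|)\ge ce^{-(L+\eta)|x|}. \tag{S12}$$

In ensemble (B), $|\chi_0+e^{i\vartheta}\chi_1|\ge t^{-2}\max(|\chi_0|,|\chi_1|)$ except with probability $O(t^{-2})$. This settles (B).

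In ensemble (A) we must exclude a node of $\chi$ at the origin. Let $G$ be the right side of (S7) applied to $|0\rangle$, with $M^{-1}$ replaced by $M_{\Lambda'}^{-1}(\varepsilon_x)$. Then $|G_n|\le C\sigma^{-1}e^{-\ell|n|}$. Up to $O(e^{-ct^2})$, the entries of $(H-E)G-|0\rangle$ are $O(e^{-\ell|x|-\ell|n-x|})$.

For almost every $\phi$, $|s_n|\ge c(\phi)/(1+n^2)$ for all $n$. For large $t$, every well then has $|x|\ge t^{\nu/5}$. Moreover, uniformly over wells,

$$G_0\to G_*(\phi)=\frac{e^{-i\phi_j}}a\sum_n\big[B(0,n)\,(e^{is_n}-A_0)^{-1}\,B_+^{-1}(n,0)\big]_{11},$$

with the kernels evaluated at $\varepsilon=0$. Indeed, the Neumann correction is $O(\sigma)$, the terms with $|n|>\ln^2t$ are negligible, and the others change by $O(t^{-\nu}\ln^Ct)$.

Replace $e^{i\phi}$ in $G_*$ by a complex variable $z$. The terms have at most double poles, located on $|z|=1$, and exponentially small coefficients. So $G_*$ is the boundary value of a function in the Hardy space $H^{1/4}$ of $|z|>1$. By (S7) this function behaves as $1/(az)$ at infinity. It is thus not identically zero, and $G_*(\phi)\ne0$ almost everywhere. Consequently $|G_0|\ge1/t$ with probability $1-o(1)$.

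Suppose $x>0$. Green's identity for $\chi$ and $G$ on $n\le-1$ gives

$$\chi_{-1}G_0-\chi_0G_{-1}=O(e^{-3\ell x}).$$

Thus $|\chi_{-1}|\le t^C(|\chi_0|+e^{-3\ell x})$. With (S12) this gives $|\chi_0|\ge t^{-C}e^{-(L+\eta)x}$. The case $x<0$ is symmetric. ∎

**Location of the packet.** For each $n$, some $0\le x<q_n$ has $|s_x|\le2\pi/q_n$. This site is a well if $t^\nu\le q_n\le t$, and then

$$I_0\le C(q_n+t/q_n^2).$$

Choose $n$ with $q_n\le t^{\tau'\nu}<q_{n+1}$. Then $q_n\ge t^\nu$ for large $t$, so $I_0\le Ct^{\tau'\nu}\ll t^{1-\nu}$. The last term of (S9) is therefore negligible.

Call a well *active* if $I^-\le I_0+\ln^2t$. Active wells have $|x|\le t$, so they also satisfy $I^-\ge I_0-2\eta|x|$. By Lemma 3, *the normalized packet lies within distance $(2\eta|x|+\ln^2t)/\ell$ of the active wells.* The rest contributes less than any power of $t$ to its norm and to its second moment.

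We always have $X\le Ct$ for $t\geq1$, because $\|\psi(t)\|\ge e^{-Ct}$ and $\|e^{|n|}\psi(t)\|\le e^{Ct}$. So the exceptional event does not affect the mean in ensemble (B). Four estimates finish the proof.

*(a) Upper bound at all times.* Active wells have $\ell|x|\le I_0+\ln^2t$. Hence $\bar X\le Ct^{\tau'/(2+\tau')}$.

*(b) Lower bound at all times.* Active wells have $|s_x|\le Ct^{-\nu}$, since $\tau'\nu-1=-2\nu$. Each $s_x$ is uniformly distributed. For small $c$, the probability that such a site exists with $|x|\le ct^\nu$ is below $1/4$. Hence $\bar X\ge c't^{1/(2+\tau')}$.

Letting $\tau'\downarrow\tau$ proves (5) when $\tau=1$. For $\tau>1$, take $q=q_n$ and $q'=q_{n+1}$ along a subsequence with $q'=q^{\tau+o(1)}$. Let $K$ be a large constant. The constants $C$ below do not depend on $K$.

*(c) Bursts.* Let $t=Kq^2q'$. Using the denominator $q'$ gives $I_0\le Cq'$, so active wells have $|s_x|\le C/(\sqrt K\,q)$. For $|x|\le q'/K$, each $s_x$ lies within $C/(Kq)$ of one of $s_0,\dots,s_{q-1}$. An active well with $|x|\le q'/K$ therefore exists with probability $O(K^{-1/2})$. Hence $\bar X\ge cq'/K=t^{\tau/(2+\tau)+o(1)}$.

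*(d) Plateaus.* Let $t=q^2q'/K$. Using the denominator $q$ gives $I_0\le Cq'/K$. So an active well has $|x|\le Cq'/K$ and $|s_x|\le C/q$. Take $x_0\equiv x\pmod q$ with $0\le x_0<q$. Then

$$|s_x-s_{x_0}|\le\frac{2\pi|x-x_0|}{qq'}\le\frac Cq ,$$

so $x_0$ is also a well. Since $\Gamma'(s)=O(s)$, we have $t|\Gamma(s_x)-\Gamma(s_{x_0})|\le C|x-x_0|/K$. The condition $I^-(x)\le I^+(x_0)+\ln^2t$ now gives $(\ell-C/K)|x|\le Cq$. Hence $\bar X\le Cq=t^{1/(2+\tau)+o(1)}$. ∎

### (V) The golden mean: proof of Theorem 4

**(i)** Choose $q_n$ comparable to $t^{1/3}$. Then $I_0\le Ct^{1/3}$, and estimates (a) and (b) apply with exponent $1/3$.

**(ii)** Put $v=-s_x/2\pi$. The cost (6) equals $(L/\sqrt5)(|\sqrt5\,x|+\tilde t\,v^2)$. For integers $x,p$, let $\xi=p+xg$, with algebraic conjugate $\xi'=p-x\alpha$. Then $\sqrt5\,x=\xi-\xi'$. The lattice $\mathcal L=\{(\xi,\xi')\}$ has covolume $\sqrt5$ and is invariant under $(\xi,\xi')\mapsto(\xi/g,-g\xi')$.

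For $\tilde t=g^{3k}y$, consider the points $(\sqrt5\,g^{-k}x,\,(-g)^kv)$, including all integer shifts of $v$. Up to a shear of size $g^{-2k}$, they form a random translate of $\mathcal L$. The law of this translate is invariant under all vertical shifts and under horizontal shifts by $\sqrt5\,g^{-k}$. It therefore tends to the uniform law.

On a uniform translate of $\mathcal L$, the cost $|u|+yv^2$ almost surely has a unique minimizer. That minimizer is uniformly distributed on the cell

$$\mathcal C=\{(u,v):\ |u|+yv^2\le|u+\xi|+y(v+\xi')^2\ \text{ for all }(\xi,\xi')\in\mathcal L\},$$

which is a fundamental domain and has area $\sqrt5$. Active wells minimize the rescaled cost up to a factor $1+O(\eta)$ and an additive $o(1)$. Let $k\to\infty$ and then $\eta\to0$. This shows that $\sqrt5\,g^{-k}X$ converges in distribution to $|u|$.

It remains to compute $\mathcal C$. By central symmetry take $u\ge0$. The lattice vector with $\xi=-g^n$ imposes

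$$2y(-1)^nv\le\beta_n(u):=yg^{-n}+g^{2n}-2g^n\min(u,g^n).$$

The vector with $\xi=1$ imposes $-2yv\le y+1$. So the section of $\mathcal C$ at $u$ has length at most

$$\frac1{2y}\big[\min(\beta_0,\beta_2)+\min(y+1,\beta_{-1},\beta_1)\big]_+=\frac1y\sum_{i=1}^4c_i\,[u_i-u]_+ ,$$

where $[\cdot]_+$ is the positive part. Intersecting the linear pieces gives the following values, with $z=y/g^3$:

| range | $c_1,\dots,c_4$ | $u_1,\dots,u_4$ |
|---|---|---|
| $1\le y\le g$ | $1,\ g,\ -1/g,\ -1$ | $1,\ \frac{y+1}2,\ \frac{y-1}2,\ \frac{\sqrt5-y}2$ |
| $g\le y\le g^3$ | $1,\ g^3,\ -g,\ -g^2$ | $1,\ \frac{\sqrt5+z}2,\ \frac{1-z}2,\ \frac{3-z}2$ |

In both rows $\sum_ic_iu_i^2=\sqrt5\,y$. These constraints alone thus cut out a region of area $\sqrt5$, so no other lattice vector matters. The density of $|u|$ is

$$P_y(u)=\frac2{\sqrt5\,y}\sum_{i=1}^4c_i\,[u_i-u]_+ ,\qquad u\ge0. \tag{S13}$$

The mean of $|u|/\sqrt5$ is $\sum_ic_iu_i^3/(15y)$. Expanding the cubes gives (7).

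The argument also allows $y$ to vary with $k$ along any convergent sequence. In ensemble (B), $X\le Ct^{1/3}$ outside an event that contributes $O(1/t)$ to the mean. The means therefore converge, which proves (8).

**(iii)** Put $\mu=2/V$ and $e=E/a$. We seek a Bloch wave $f=\exp h$ with $\phi_*=0$, that is, a zero of

$$\mathcal F(h,e)=\frac{f_++f_-}f+2\mu\cos\theta-e ,$$

where $f_\pm(\theta)=f(\theta\pm\omega)$. Its derivative in the direction $(\dot h,\dot e)$ is $f^{-2}(\mathcal J-\mathcal J_-)-\dot e$, with $\mathcal J=ff_+(\dot h_+-\dot h)$.

For small $h$ the derivative can be inverted on any right side $w$, in three steps:

1. Choose $\dot e$ so that $f^2(w+\dot e)$ has mean zero, and solve $\mathcal J-\mathcal J_-=f^2(w+\dot e)$.
2. Add a constant to $\mathcal J$ so that $\mathcal J/(ff_+)$ has mean zero.
3. Solve $\dot h_+-\dot h=\mathcal J/(ff_+)$.

By the Diophantine bound, the inverse has norm $O(d^{-C})$ when the strip of analyticity shrinks by $d$. Apply Newton's method from $(0,2)$, with summable losses $d_k=2^{-k}$. The errors obey $\epsilon_{k+1}\le C^{k+1}\epsilon_k^2$ with $\epsilon_0=O(\mu)$. For small $\mu$ the iteration converges to $h=O(\mu)$ and $e_*=2+O(\mu)$ in a fixed strip.

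Complete $F$ by the column $(0,1/f)^T$. Step 4 of Section II does not use the tip property, and now holds uniformly in $\mu$ in that strip. It gives

$$\kappa^2=[1+O(\mu)](e-e_*)+O(|e-e_*|^2).$$

Fix a thin cone around $e_*-\mathbb R_+$. By (S6), for small $\mu$, the part of $\Sigma/a$ in a small fixed disc about $e_*$ lies in this cone. The rest of $\Sigma/a$ lies within $2|\mu|$ of $[-2,2]$.

For fixed $\arg V\in(0,\pi)$ and small $\mu$, both parts satisfy $\operatorname{Im}[a(e-e_*)]<0$ unless $e=e_*$. So $ae_*$ is the only tip. Comparing with $\kappa^2\approx-i\varepsilon/D_1$ gives $D_1=-ia\,[1+O(\mu)]$. ∎
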